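\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Sums of Palindromes: \\ Counting the Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rajasekaran, Shallit, \& Smith showed by computer that four binary palindromes suffice to represent any natural number, and that three suffice for an odd number.

We prove, without a computer, that every large odd $N$ is the sum of three binary palindromes in at least $N^{1/2}(\log N)^{-1/4-o(1)}$ ways, and that every large even $N$ is the sum of four in at least $N(\log N)^{-1/4-o(1)}$ ways. The exponent $1/4$ cannot be lowered. For almost all $N$ the exact exponent is $1/8$. The same two exponents occur in every base and for every number $k\ge3$ of summands.
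\end{abstract}

\section{Introduction}

This paper brings together two subjects: representation functions in additive number theory, and automata that add numbers digit by digit. We use weighted automata to count the ways of writing an integer as a sum of palindromes.

Once a set is known to be an additive basis, one asks how many representations each integer has. For squares and for primes, with enough summands, the count has the order of magnitude that the density of the set predicts. Palindromes turn out to miss this prediction by a power of a logarithm, however many summands are allowed.

The additive theory of palindromes began with Banks \cite{B}, who showed that $49$ decimal palindromes always suffice. Cilleruelo, Luca, \& Baxter \cite{CLB} reduced the number to $3$ in every base $g\ge5$. Rajasekaran, Shallit, \& Smith \cite{RSS} settled the remaining bases with a decision procedure: $3$ palindromes suffice in bases $3$ and $4$, while base $2$ needs $4$ in general and $3$ for odd numbers. Later Zakharov \cite{Z} proved that only $O(X/(\log X)^c)$ integers up to $X$ are sums of two palindromes, for some $c>0$. So the number of summands cannot be reduced, even for almost all integers. For three summands we know of no earlier lower bound on the number of representations of each $N$, beyond existence.

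Several ingredients have precedents. Building summands of staggered lengths from both ends inward is the method of \cite{CLB}. Our automaton reads its input folded in half and remembers two carries and some recent digits, like the one used in \cite{RSS} for bases $3$ and $4$. The tradeoff between a logarithmic difference in lengths and the number of available summands appears in \cite{Z}. Exponential sums over palindromes were factored digit by digit in \cite{BHS}. We also use two classical tools, Doeblin's minorization argument and Riesz products.

Section~\ref{problem} states the results, and Section~\ref{automaton} constructs the automaton. Section~\ref{properties} shows that the automaton almost preserves weight and that it mixes. The lower bounds are proved in Section~\ref{lower} and the upper bounds in Section~\ref{upper}. Section~\ref{future} lists open problems.

\section{The counting problem}\label{problem}

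Fix a base $g\ge2$. A \emph{palindrome} is a positive integer whose base-$g$ representation equals its reversal, and its \emph{length} is its number of digits. Let $r_k(N)$ be the number of ordered $k$-tuples of palindromes with sum $N$. There are $\asymp X^{1/2}$ palindromes up to $X$, so the average order of $r_k(N)$ is $N^{k/2-1}$.

Binary palindromes are odd. We therefore call $N$ \emph{admissible} if $g\ge3$, or if $g=2$ and $N\equiv k\pmod 2$.

\begin{theorem}\label{main}
Let $g\ge2$, $k\ge3$ and $\varepsilon>0$.
\begin{itemize}
\item[(a)] Every sufficiently large admissible $N$ satisfies
$$r_k(N)\ge N^{k/2-1}(\log N)^{-1/4-\varepsilon}.$$
\item[(b)] Infinitely many admissible $N$ satisfy
$$r_k(N)\le N^{k/2-1}(\log N)^{-1/4+\varepsilon}.$$
\item[(c)] All admissible $N$ outside a set of density zero satisfy
$$N^{k/2-1}(\log N)^{-1/8-\varepsilon}\le r_k(N)\le N^{k/2-1}(\log N)^{-1/8+\varepsilon}.$$
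\end{itemize}
\end{theorem}

Taking $g=2$ and $k=3,4$ strengthens the main result of \cite{RSS} for large $N$.

\begin{corollary}
Every large odd $N$ is the sum of three binary palindromes in at least $N^{1/2}(\log N)^{-1/4-\varepsilon}$ ways. Every large even $N$ is the sum of four in at least $N(\log N)^{-1/4-\varepsilon}$ ways. Both statements fail if $1/4+\varepsilon$ is replaced by a constant less than $1/4$.
\end{corollary}

\begin{remark}
By (c), the natural guess $r_k(N)\gg N^{k/2-1}$ fails for almost all $N$, for every $k$. Our proof does not use the existence theorems of \cite{CLB,RSS}, but those are still needed for small $N$.
\end{remark}

The exponents arise as follows. Shortening one summand by $b$ digits costs a factor $g^{-b/2}$ in the count. In return, each digit of $N$ then changes the count only by a factor of roughly $1\pm g^{-2b}$. There are $\asymp\log N$ digits. In the worst case their effects add up, and we need $g^{2b}\approx\log N$. Typically there is square-root cancellation, and $g^{4b}\approx\log N$ is enough.

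\section{Restating the problem in the language of weighted automata}\label{automaton}

Until the end of Section~\ref{lower} we take $k=3$, unless stated otherwise. Put $u=3g+8$ and fix an integer $\beta\ge20u$. Let $D$ be a large odd integer, and put
$$G=g^D,\qquad \eta=G^{6-\beta},\qquad \gamma=\tfrac14G^{-3u-2}.$$
Implied constants may depend on $g,k,\beta$, and $o(1)$ refers to $D\to\infty$.

A \emph{block} is an integer in $[0,G)$, regarded as a string of $D$ digits. Reversal is denoted by a superscript $R$. For blocks $X_i,Y_i,Z_i$ we write $x_i=X_i^R$, $y_i=Y_i^R$, $z_i=Z_i^R$. Reversal preserves residues modulo $g-1$ and commutes with the complement $X\mapsto G-1-X$.

\subsection{The equations}

We look for summands of lengths $n$, $n-3D$ and $n-\beta D$. Write $n=(2m+\beta)D+f$ with $0\le f<2D$. The summands will be
\begin{align*}
p_1&=\sum_{i=1}^m(X_iG^{i-1}+x_ig^nG^{-i})+G^mP_1,\\
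p_2&=\sum_{i=1}^m(Y_iG^{i-1}+y_ig^nG^{-i-3})+G^mP_2,\\
p_3&=\sum_{i=1}^m(Z_iG^{i-1}+z_ig^nG^{-i-\beta}).
\end{align*}
Here $P_1,P_2$ are palindromic strings of lengths $\beta D+f$ and $(\beta-3)D+f$, with leading zeroes allowed. The $p_i$ are palindromes of the stated lengths provided that $g$ divides none of $X_1,Y_1,Z_1$.

For $1\le i\le m$ let $L_i=\lfloor N/G^{i-1}\rfloor\bmod G$ and $H_i=\lfloor NG^i/g^n\rfloor\bmod G$, and set $L_i=H_i=0$ for other $i$. Let $B=g^fG^\beta$ and $K=\lfloor N/G^m\rfloor\bmod B$. Take $c_0=0$ and $z_i=0$ for $i\le0$. Then $p_1+p_2+p_3=N$ whenever the following equations hold with carries $c_i,d_i\in\{0,1,2\}$:
\begin{align}
X_i+Y_i+Z_i+c_{i-1}&=L_i+Gc_i &&(1\le i\le m),\label{L}\\
x_i+y_{i-3}+z_{i-\beta}+d_i&=H_i+Gd_{i-1}&&(4\le i\le m),\label{H}\\
x_1G^2+x_2G+x_3+d_3&=\lfloor N/g^{n-3D}\rfloor,\label{top}
\end{align}
and
\begin{equation}\label{mid}
P_1+P_2+g^f\Bigl(G^{\beta-3}\sum_{i=m-2}^my_iG^{m-i}+\sum_{i=m-\beta+1}^mz_iG^{m-i}\Bigr)+c_m=K+Bd_m.
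\end{equation}

We call \eqref{L} \emph{low position} $i$ and \eqref{H} \emph{high position} $i$. Write
$$H_i-y_{i-3}-z_{i-\beta}=\xi_i-\kappa_iG,\qquad 0\le\xi_i<G.$$
High position $i$ is \emph{sticky} if $\xi_i\in\{0,1\}$. If it is not sticky, then whatever $d_i$ is, \eqref{H} says exactly that $x_i=\xi_i-d_i$ and $d_{i-1}=\kappa_i$.

Sticky low positions are defined in the same way from $L_i-Y_i-Z_i$. An interval of $t$ positions is sticky if it is sticky when regarded as a single position in base $G^t$. The carry leaving a non-sticky interval does not depend on the carry entering it.

\subsection{The automaton}

A \emph{state} at time $j$ consists of a \emph{window} $(Y_{j-2},Y_{j-1},Y_j;\,Z_{j-\beta+1},\dots,Z_j)$ and two carries $c_j,d_j$. There is a transition from a state at time $j-1$ to one at time $j$ if their windows agree where they overlap, and \eqref{L} and \eqref{H} hold at $i=j$ for some $X_j$. Each transition has weight $1/G$, and $A_j$ is the matrix of weights. A transition from a given state is determined by $Y_j$ and $d_j$, so $A_j$ has row sums at most $3$.

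A state at time $j$ is \emph{good} if high positions $j+1,j+2,j+3$ are not sticky and $d_j=\kappa_{j+1}$. The \emph{charge} of a state is the sum of the blocks in its window, minus $c_j+d_j$, taken modulo $g-1$. Subtracting \eqref{H} from \eqref{L} shows that a transition at step $j$ adds $L_j-H_j$ to the charge. We will start from a good state $s_3$ at time $3$. All states reached at time $j$ then have the same charge $\sigma_j$, and we let $S_j$ be the set of all states with that charge.

We compare the automaton with a random model. Let $Y_i,Z_i$ $(i\in\mathbb Z)$ be independent uniform blocks. Almost surely there are non-sticky positions arbitrarily far out in both directions. Hence \eqref{L}, taken for all $i\in\mathbb Z$, has a unique solution $\hat X_i,\hat c_i$. Separately, \eqref{H} has a unique solution $\hat x_i,\hat d_i$. We do not require $\hat x_i=\hat X_i^R$. Let $\hat s_j$ be the resulting state at time $j$.

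For a state $s$ at time $j$ with carries $c,d$, define
\begin{align*}
\varphi_j(s)&=\Prob(\hat d_j=d\mid \hat s_j\text{ has the window of }s),\\
w_j(s)&=\mathbf 1_{S_j}(s)\,\Prob(\hat c_j=c,\ \hat s_j\text{ has the window of }s).
\end{align*}
We regard $\varphi_j$ as a column vector and $w_j$ as a row vector. Note that $\|w_j\|_1\le3$, and that $\varphi_j=1$ on good states. Given the window, $\hat c_j$ and $\hat d_j$ are independent, so $w_j\varphi_j=\Prob(\hat s_j\in S_j)$.

\section{Two properties of the automaton}\label{properties}

\subsection{Weight is almost preserved}

Put $\psi_j=A_j\varphi_j-\varphi_{j-1}$. The square in part (iii) below is the source of both exponents in Theorem~\ref{main}.

\begin{lemma}\label{local}
We have
\begin{itemize}
\item[(i)] $\|\psi_j\|_\infty\le\eta$, and the average of $\psi_j$ over all values of $L_j$ is zero;
\item[(ii)] $\|w_{j-1}A_j-w_j\|_1\le\eta$;
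\item[(iii)] $|w_{j-1}\psi_j|\ll\eta^2$;
\item[(iv)] $w_j\varphi_j=1/(g-1)+O(1/G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cH$ be the event that the high interval $[j+1,j+\beta-1]$ is sticky. Let $\cL$ be the event that the low interval $[j-\beta+1,j-1]$ is sticky. Neither event depends on $Z_j$ or $Z_{j-\beta}$, and each has probability $2G^{1-\beta}$. Given all the $Z_i$ and all $Y_i$ with $i<j$, the event $\cH$ has probability at most $2G^{3-\beta}$, because $y_j,\dots,y_{j+\beta-4}$ are still uniform. In particular $\Prob(\cH\cap\cL)\le4G^{4-2\beta}$. We use two facts:
\begin{itemize}
\item outside $\cH$, the block $Z_j$ does not influence $\hat x_j$ or $\hat s_{j-1}$;
\item outside $\cL$, the block $Z_{j-\beta}$ does not influence $\hat X_j$ or $\hat s_j$.
\end{itemize}

(i) For a state $s$ at time $j-1$ with carries $c,d$,
$$(A_j\varphi_j)(s)=G\,\Prob\bigl(\hat d_{j-1}=d,\ \ \hat x_j^R+Y_j+Z_j+c\equiv L_j \ (\mathrm{mod}\ G)\bigm|\text{window of }s\bigr).$$
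Averaging over $L_j$ gives $\varphi_{j-1}(s)$. Outside $\cH$, exactly one value of $Z_j$ satisfies the congruence. Hence $|\psi_j(s)|\le G\cdot2G^{3-\beta}\le\eta$.

(ii) Both vectors vanish outside $S_j$. For $s\in S_j$ with carries $c,d$,
$$(w_{j-1}A_j)(s)=G\,\Prob\bigl(\text{window of }s,\ \ \hat c_j=c,\ \ \hat X_j^R+y_{j-3}+z_{j-\beta}+d\equiv H_j\ (\mathrm{mod}\ G)\bigr).$$
Outside $\cL$, exactly one value of $Z_{j-\beta}$ satisfies the congruence. So the norm in question is at most $3G\,\Prob(\cL)\le\eta$.

(iii) Let $E$ be the event $\hat x_j=\hat X_j^R$. Then $w_{j-1}\psi_j$ is the expectation of $\mathbf 1_{S_{j-1}}(\hat s_{j-1})(G\mathbf 1_E-1)$. Averaging over $Z_j$ shows that the complement of $\cH$ contributes zero. On $E$ there is a transition from $\hat s_{j-1}$ to $\hat s_j$, so $\hat s_{j-1}\in S_{j-1}$ if and only if $\hat s_j\in S_j$. Averaging over $Z_{j-\beta}$ outside $\cL$ now gives
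$$w_{j-1}\psi_j=\Prob(\cH,\ \hat s_j\in S_j)-\Prob(\cH,\ \hat s_{j-1}\in S_{j-1})+O(G^{5-2\beta}).$$
It therefore suffices to show that, given $\cH$, the charges of $\hat s_{j-1}$ and $\hat s_j$ are each uniformly distributed up to an error $O(G^{7-\beta})$.

Let $\zeta$, $\upsilon$ and $h$ be the $(\beta-1)$-block integers formed by the $z$'s, the $y$'s and the $H$'s in high positions $j+1,\dots,j+\beta-1$. On $\cH$ we have $h-\zeta-\upsilon=\xi-\kappa G^{\beta-1}$ with $\xi\in\{0,1\}$. Condition on $\cH$ and $\xi$. The blocks not occurring in $\upsilon$ remain independent and uniform, and $\upsilon,\kappa$ are functions of $\zeta$.

Let $t\ge3$ be least such that low position $j-t$ is not sticky. Then $\Prob(t\ge t')\le(2/G)^{t'-3}$, so the case $t\ge\beta$ is negligible. Condition on a value $t<\beta$, and on all blocks outside $\upsilon$ except the $Z_i$ with $j-\beta<i<j-t$. Now $\zeta$ is uniform on an arithmetic progression with difference $G^t$ and $G^{\beta-1-t}$ terms.

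Split this progression into $O(G^3)$ runs on which $\lfloor(h-\xi-\zeta)/G^{\beta-4}\rfloor$ is constant. On each run $\kappa,Y_{j-2},Y_{j-1},Y_j$ are constant, and hence so are $\hat c_{j-1},\hat c_j,\hat d_j,\hat d_{j-1}$. On each run, then, both charges have the form $\zeta+\text{constant}$. Since $G^t\equiv1\pmod{g-1}$, they are uniform up to an error $O(G^{t+4-\beta})$. Multiplying by $(2/G)^{t-3}$ and summing over $t<\beta$ gives $O(G^{7-\beta})$.

(iv) With probability $1-O(1/G)$, neither low position $j$ nor high position $j+1$ is sticky. Then $Z_{j-1}$ influences neither $\hat c_j$ nor $\hat d_j$, and we average over $Z_{j-1}$.
\end{proof}

\subsection{The automaton mixes}

Next we show that the charge is the only thing the automaton remembers for long. Put $Q=G^3-1$.

\begin{lemma}\label{digits}
If $a\equiv a'\pmod{g-1}$, there is a string $W$ of $3(g+2)$ blocks with $W\equiv a$ and $W^R\equiv a'\pmod Q$.
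\end{lemma}

\begin{proof}
Cut $W$ into $g+2$ pieces of $3D$ digits. Let $n_i$ be the sum of the digits in place $i$ of these pieces, with indices taken modulo $3D$. Any values $0\le n_i\le(g+2)(g-1)$ can be realized. Modulo $Q$ we have $W\equiv\sum n_ig^i$ and $W^R\equiv\sum n_ig^{-1-i}$.

Let $a_i$ be the digits of $a\bmod Q$. For arbitrary digits $b_i$, take $n_i=a_i+(g-1)+gb_i-b_{i-1}$. Then $W\equiv a$ and
$$W^R\equiv\sum a_ig^{-1-i}+(g^2-1)\sum b_ig^{-2-i}\pmod Q.$$
The last sum takes every value modulo $Q$. Because $3D$ is odd, $\gcd(g^2-1,Q)=g-1$. So $W^R$ can be any residue that is congruent to $a$ modulo $g-1$.
\end{proof}

\begin{lemma}\label{connect}
Let $T=2\beta+u+3$. For each $j$ there is a probability vector $\omega$, supported on good states of $S_{j+T}$, such that $(A_{j+1}\cdots A_{j+T})(s,\cdot)\ge2\gamma\omega$ for every good $s\in S_j$.
\end{lemma}

\begin{proof}
Shift indices so that $j=0$. Put $a=\beta+3$ and $b=a+\beta$, so that $T=b+u$.

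We first define $G^{\beta-u-1}$ \emph{target} states at time $T$. Choose $Z_i$ arbitrarily for $a+u<i<b$. Put $Z_i=L_i$ for $b\le i\le T$, and $c_T=1$. For each such choice, fix $Y_{T-2},Y_{T-1},Y_T,d_T$ so that the state is good and lies in $S_T$; the charge can be adjusted with $Y_T$. Let $\omega$ be uniform on the targets. It suffices to find $\frac12G^{\beta+2-u}$ paths from $s$ to each target, since
$$\tfrac12G^{\beta+2-u}\cdot G^{-T}\cdot G^{\beta-u-1}=2\gamma.$$

We divide the steps into four stretches:
$$\mathrm I=[1,a],\quad \mathrm{II}=[a+1,a+u],\quad \mathrm{III}=[a+u+1,b],\quad \mathrm{IV}=[b+1,T].$$
In I and III we use the following rule. At step $i$ put $d_i=\kappa_{i+1}$, except that $d_i=1$ at the last step of the stretch. Put $x_i=(\xi_i-d_i)\bmod G$. Given one of $Y_i,Z_i$, solve \eqref{L} for the other. Then \eqref{H} holds throughout the stretch, provided that none of its high positions is sticky and the initial carry $d$ is the $\kappa$ of its first position.

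When $Z_i$ is prescribed, $Y_i$ is a bijective function of $Y_{i-3}$ for fixed $z_{i-\beta}$, $c_{i-1}$, $d_i$. There are only $O(1)$ patterns of carries. This gives the following observation.

\begin{itemize}
\item[$(*)$] Suppose $Y_{i'}$ is drawn uniformly, $i\ge i'$, $i\equiv i'\pmod 3$, and $Z_{i'+3},Z_{i'+6},\dots,Z_i$ are prescribed. Suppose also that the $z$'s in high positions $i'+3,\dots,i+3$ were fixed before the draw. Then each of $Y_i$ and $\xi_{i+3}$ takes any given value with probability $O(1/G)$.
\end{itemize}

\emph{Stretch I.} Prescribe $z_i=H_{i+\beta}$ for $4\le i\le u+4$, and draw $Y_i$ uniformly at the other $\beta+2-u$ steps. High positions $1,2,3$ are not sticky, because $s$ is good. By $(*)$, for at least half of the draws no high position in I is sticky. Fix such a draw. It remains to extend it to a path ending at the target.

\emph{Stretch III.} Its high positions involve only $z$'s from stretch I, and its $Z_i$ are prescribed by the target. Put $c_{a+u}=1$ and draw $Y_{a+u-2},Y_{a+u-1},Y_{a+u}$ uniformly. By $(*)$, for some draw no high position in III is sticky and $Y_i,y_i\in[3,G-4]$ for $a+u-2\le i\le b$. Fix this draw. Since $z_{u+4}=H_{a+u+1}$, we get $\kappa_{a+u+1}=1$, and we put $d_{a+u}=1$. Since $Z_b=L_b$, we get $c_b=1$.

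\emph{Stretches II and IV.} In II we have $z_{i-\beta}=H_i$, so \eqref{H} holds with $x_i=G-1-y_{i-3}$ and all $d_i=1$. In IV we have $Z_i=L_i$, so \eqref{L} holds with $X_i=G-1-Y_i$ and all $c_i=1$. What remains is \eqref{L} in II and \eqref{H} in IV. The blocks still to be chosen form the integers
$$Z=\sum_{i=1}^uZ_{a+i}G^{i-1},\qquad U=\sum_{i=1}^{u-3}Y_{a+i}G^{i-1},\qquad U'=\sum_{i=1}^{u-3}y_{b+i}G^{u-3-i}.$$
The following quantities are already known:
\begin{align*}
L&=\textstyle\sum_{i=1}^uL_{a+i}G^{i-1},& H&=\textstyle\sum_{i=1}^uH_{b+i}G^{u-i},\\
Y^-&=Y_{a-2}+GY_{a-1}+G^2Y_a,& y^-&=G^2y_{b-2}+Gy_{b-1}+y_b,\\
Y^+&=Y_{a+u-2}+GY_{a+u-1}+G^2Y_{a+u},& y^+&=G^2y_{T-2}+Gy_{T-1}+y_T.
\end{align*}
Regard each stretch as a single addition of $u$-block integers. The remaining equations then read
\begin{align}
QU&=G^{u-3}Y^++Z-L-Y^-+c_a-1,\label{g1}\\
QU'&=G^{u-3}y^-+Z^R-H-y^++d_T-1.\label{g2}
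\end{align}

Take $Z_{a+u}=L_{a+u}$ and $z_{a+1}=H_{b+1}$. Then $|Z-L|$ and $|Z^R-H|$ are less than $G^{u-1}$. The top blocks of $Y^+$ and $y^-$ lie in $[3,G-4]$, so both right-hand sides lie in $[0,QG^{u-3})$. Thus we only need them to be divisible by $Q$. This prescribes $W$ and $W^R$ modulo $Q$, where $W$ consists of the middle $u-2=3(g+2)$ blocks of $Z$.

To see that the two prescriptions agree modulo $g-1$, take any $W$ for which \eqref{g1} is solvable. It gives a path up to time $b$, which must end in $S_b$. The target lies in $S_T$, so comparing charges gives $y^+-y^--Z-d_T+1\equiv-H\pmod{g-1}$. This says that the right-hand side of \eqref{g2} is divisible by $g-1$. Hence Lemma~\ref{digits} supplies a $W$ that works for both equations.
\end{proof}

\begin{lemma}\label{mix}
Let $\ell=3\beta+u$ and $M=A_{j+1}\cdots A_{j+\ell}$. There is a probability vector $\omega$ on good states such that, for every $s\in S_j$,
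$$M(s,\cdot)\ge\gamma\,\max(\varphi_j(s)-2\eta,0)\,\omega\qquad\text{and}\qquad\sum_{s'}M(s,s')\ll\varphi_j(s)+\eta.$$
\end{lemma}

\begin{proof}
Consider the first $\beta-3$ steps. Choose $Y_{j+1},\dots,Y_{j+\beta-3}$ and $d_{j+\beta-3}$. Then \eqref{H} determines the $x_i$ and $d_i$, going downward in $i$. After that, \eqref{L} determines the $Z_i$ and $c_i$. We obtain a path from $s$ exactly when the resulting $d_j$ is the carry $d$ of $s$.

The high interval $[j+1,j+\beta-3]$ is sticky for a proportion at most $2G^{6-\beta}=2\eta$ of the choices. When it is not sticky, we obtain a path exactly when $\hat d_j=d$, and this depends only on the $Y_i$ with $i\le j+\beta-6$. So the total weight of the paths is at most $3(\varphi_j(s)+2\eta)$.

For at least half of the choices of the last three $Y_i$, one value of $d_{j+\beta-3}$ makes the final state good. So paths of weight at least $\frac12(\varphi_j(s)-2\eta)$ end in good states. For the remaining $T$ steps, apply Lemma~\ref{connect} and the bound on row sums.
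\end{proof}

\section{Proving the lower bounds}\label{lower}

\subsection{Growth of the number of paths}

Let $\mu_j$ be the row of $A_4\cdots A_j$ indexed by the good state $s_3$. Define
$$\lambda_j=\mu_j\varphi_j,\qquad v_j=\frac{w_j}{w_j\varphi_j},\qquad \Delta_j=\frac{\mu_j}{\lambda_j}-v_j.$$
Then $\lambda_3=1$. The vector $\Delta_j$ is supported on $S_j$ and satisfies $\Delta_j\varphi_j=0$. Also
\begin{equation}\label{ratio}
\lambda_{j+1}/\lambda_j=1+(v_j+\Delta_j)\psi_{j+1}.
\end{equation}

\begin{proposition}\label{growth}
Let $j_0=\lceil\gamma^{-2}\rceil$ and $C=9u+18$. Then $\lambda_{j_0}=1+o(1)$, and for $j\ge j_0$,
$$\|\Delta_j\|_1\ll\eta\gamma^{-3}\qquad\text{and}\qquad\lambda_{j+1}/\lambda_j=1+O(G^{C-2\beta}).$$
\end{proposition}

\begin{proof}
Note that $\eta\gamma^{-3}=o(G^{-10})$. Let $M$ be as in Lemma~\ref{mix}. Lemma~\ref{local} and the bound on row sums give
\begin{equation}\label{approx}
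\|M\varphi_{j+\ell}-\varphi_j\|_\infty\ll\eta,\qquad\|v_jM-v_{j+\ell}\|_1\ll\eta.
\end{equation}
For the second estimate we used that $w_j\varphi_j\asymp1$, and that $w_j\varphi_j$ changes by $O(\eta)$ at each step.

Let $\delta$ be a sufficiently small constant multiple of $\gamma$. For a row vector $\rho$ put
$$\|\rho\|_{(j)}=\sum_s|\rho(s)|\,(\varphi_j(s)+\delta).$$
Suppose that $\rho$ is supported on $S_j$ and $\rho\varphi_j=0$. Put $\tilde\varphi=\max(\varphi_j-2\eta,0)$, so that $|\rho\tilde\varphi|\le2\eta\|\rho\|_1$. By Lemma~\ref{mix}, the rows of $M-\gamma\tilde\varphi\omega$ indexed by $S_j$ are nonnegative, and $\omega\varphi_{j+\ell}=1$. Using also the row-sum bound in that lemma and \eqref{approx}, we get
$$\|\rho M\|_{(j+\ell)}\le(1-\gamma+O(\delta))\,|\rho|\varphi_j+O(\eta)\|\rho\|_1\le(1-\gamma/2)\|\rho\|_{(j)}.$$

For $3\le j<3+\ell$ we have $\lambda_j=1+O(\eta)$, and so $\|\Delta_j\|_{(j)}\le C_1$ for a constant $C_1\ge1$. Suppose this last bound holds for some $j$. Then $\|\Delta_j\|_1\ll1/\gamma$, so $\lambda_{j+\ell}/\lambda_j=1+O(\eta/\gamma)$ by \eqref{approx}. Since
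$$\Delta_{j+\ell}=(\lambda_j/\lambda_{j+\ell})(\Delta_jM+v_jM)-v_{j+\ell},$$
we obtain
$$\|\Delta_{j+\ell}\|_{(j+\ell)}\le(1-\gamma/2)\|\Delta_j\|_{(j)}+O(\eta/\gamma).$$
As $\eta/\gamma=o(\gamma)$, the bound $C_1$ persists for all $j$. Iterating gives
$$\|\Delta_j\|_{(j)}\ll(1-\gamma/2)^{j/\ell}+\eta\gamma^{-2}.$$
For $j\ge j_0$ the first term is negligible, and so $\|\Delta_j\|_1\ll\eta\gamma^{-3}$.

Now use \eqref{ratio}. For $j<j_0$ the ratio is $1+O(\eta/\gamma)$, whence $\lambda_{j_0}=1+o(1)$. For $j\ge j_0$, parts (i) and (iii) of Lemma~\ref{local} show that it is $1+O(\eta^2\gamma^{-3})=1+O(G^{C-2\beta})$.
\end{proof}

\subsection{The two ends of a path}

\begin{lemma}\label{start}
Let $N$ be admissible of length $\nu$, and let $D_0$ be a large odd integer with $D_0=o(\nu)$. We can choose $D\in\{D_0,D_0-2\}$, $n\in\{\nu,\nu-1\}$ and blocks $X_i,Y_i,Z_i$ $(i\le3)$ with the following properties. Equation \eqref{top} holds, as does \eqref{L} for $i\le3$; the state $s_3$ is good; and $g$ divides none of $X_1,Y_1,Z_1$. These choices do not depend on $L_4,\dots,L_m$.
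\end{lemma}

\begin{proof}
If $N\bmod g^{\nu-1}\ge g^{\nu-3D_0}$, take $D=D_0$ and $n=\nu$. Otherwise take $D=D_0-2$, with $n=\nu-1$ if the leading digit of $N$ is $1$, and $n=\nu$ if not. In every case, all integers in $[N-g^{n-3D},N-g^{n-3D-1}]$ have length $n$ and the same leading digit $x$.

Choose a nonzero digit $y\not\equiv N-x\pmod g$. For $g=2$ this is possible because $N$ is odd. Choose $Y_1,Y_2,Y_3$ with $Y_1\equiv y\pmod g$ so that high positions $4,5,6$ are not sticky, and put $d_3=\kappa_4$. Then
$$\lfloor N/g^{n-3D}\rfloor-d_3=\lfloor(N-y_1g^{n-4D})/g^{n-3D}\rfloor$$
has $3D$ digits, the first being $x$. So \eqref{top} defines $x_1,x_2,x_3$, with $X_1\equiv x\pmod g$. Finally \eqref{L} defines $Z_1,Z_2,Z_3$, with $Z_1\equiv N-x-y\not\equiv0\pmod g$.
\end{proof}

\begin{lemma}\label{finish}
Let $F$ be the set of states in $S_m$ for which \eqref{mid} has a solution $P_1,P_2$. Then $\sum_{s\in F}w_m(s)\gg G^{-10}$.
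\end{lemma}

\begin{proof}
We use states with $Y_{m-2}=Y_{m-1}=0$, $Y_m=1$, $Z_m=L_m$ and $c_m=1$. These blocks force $\hat c_m=1$, so every such state in $S_m$ has $w_m(s)=G^{-3-\beta}$.

Since $3D$ is odd, one of $P_1,P_2$ has a central digit. Choose all the digits of $P_1$ and $P_2$ freely, except for this one and the lowest $f+D$ digits of $P_1$ (together with their mirror images). There are at least $G^{\beta-5}$ choices. Choose those lowest digits so that \eqref{mid} holds modulo $g^fG$ with $Z_m=L_m$. Then choose the central digit so that $K-2-P_1-P_2\equiv\sigma_m\pmod{g-1}$. Now \eqref{mid} determines $d_m\in\{0,1,2\}$ and the rest of the window. Reducing \eqref{mid} modulo $g-1$ shows that the resulting state has charge $\sigma_m$.

The state determines $P_1+P_2$. In this sum, fix the $O(1)$ carries across the block boundaries, counting blocks from either end. For $i=1,\dots,\lfloor(\beta-3)/2\rfloor$ in turn, we can read off the $i$th outer block of $P_1$ at the high end, and then that of $P_2$ at the low end. This leaves at most $G^2$ possibilities for $P_2$. So each state arises $O(G^2)$ times, and we obtain $\gg G^{\beta-7}$ distinct states.
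\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of (a) and of the lower bound in (c)]
Let $N$ have length $\nu$. Put $\alpha=2\beta-C$ for (a), and $\alpha=4\beta-2C-1$ for (c). Choose an odd $D_0$, depending only on $\nu$, with $g^{D_0}\asymp\nu^{1/\alpha}$, and apply Lemma~\ref{start}. Then $G\asymp\nu^{1/\alpha}$, and $j_0\le m\le\nu$ for large $\nu$.

Distinct paths from $s_3$ to $F$ give distinct representations of $N$, and each path has weight $G^{3-m}$. Since $v_m\ge w_m$ and $\|\Delta_m\|_1=o(G^{-10})$, Lemma~\ref{finish} gives
\begin{equation}\label{count}
r_3(N)\ge G^{m-3}\sum_{s\in F}\mu_m(s)\gg\lambda_mG^{m-13}\gg\lambda_m\,N^{1/2}\,\nu^{-(\beta/2+14)/\alpha}.
\end{equation}
As $\beta\to\infty$, the exponent $(\beta/2+14)/\alpha$ tends to $1/4$ for the first choice of $\alpha$ and to $1/8$ for the second. So, taking $\beta$ large in terms of $\varepsilon$, we only need $\lambda_m\gg1$.

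For (a) we have $mG^{C-2\beta}\ll1$, so $\lambda_m\gg1$ by Proposition~\ref{growth}.

For (c), fix all the digits of $N$ except $L_4,\dots,L_m$, and let these blocks be uniform and independent. The vectors $\varphi_j$ do not depend on them. By Lemma~\ref{local}(i), $\lambda_j$ is a martingale. By Proposition~\ref{growth},
$$\mathbb E(\lambda_m-\lambda_{j_0})^2\ll\bigl(1+O(G^{2C-4\beta})\bigr)^m-1\ll1/G.$$
Hence $\lambda_m\ge1/2$ for all but a proportion $o(1)$ of the admissible $N$ of length $\nu$. This finishes the case $k=3$.

Now let $k>3$ and $X/2<N\le X$. There are $\asymp X^{(k-3)/2}$ tuples $(p_4,\dots,p_k)$ of palindromes that are at most $X/(4k)$. For each of them, $N-p_4-\dots-p_k$ is at least $X/4$ and is admissible for three summands. Summing the bound for $r_3$ over the tuples proves (a). For (c), each tuple leads to an exceptional argument of $r_3$ for only $o(X)$ values of $N$. So for all but $o(X)$ values of $N$, at least half of the tuples do not, and we sum over those.
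\end{proof}

\section{Proving the upper bounds}\label{upper}

We construct a weight that has mean $1$ on the integers but a small mean on sums of palindromes. Write $e(x)=e^{2\pi ix}$. Let $X=g^\nu$ and $h=\lceil20\log_g\nu\rceil$. Let $\cJ$ be the set of multiples of $3h$ in $[\nu/10,\nu/5]$, and put $J=|\cJ|\asymp\nu/\log\nu$. For $\nu^{-1/2}\le t\le1/2$, define
$$\theta_j=g^{-j-1}-g^{j-\nu},\qquad \Phi_t(N)=\prod_{j\in\cJ}\bigl(1-t\cos2\pi\theta_jN\bigr).$$

\begin{lemma}\label{riesz}
We have $\sum_{N<X}r_k(N)\Phi_t(N)\ll X^{k/2}(t\nu)^{-1/4}(\log\nu)^{k+1}$.
\end{lemma}

\begin{proof}
Sort the $k$-tuples of palindromes below $X$ by their lengths $\nu-a_1,\dots,\nu-a_k$, and put $A=\sum a_i$. Each class has $O(X^{k/2}g^{-A/2})$ members. We estimate the mean of $\Phi_t(p_1+\dots+p_k)$ over a class. Every factor of $\Phi_t$ lies in $[1/2,3/2]$, so changing each phase by $O(\nu^{-2})$ changes $\Phi_t$ by a factor $1+o(1)$.

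Let $p$ be a random palindrome of length $\nu-a$, where $a\le\nu/10$. Its digits $b_i$, for $0\le i\le(\nu-a-1)/2$, are independent, and they are uniform for $i\ge1$. Multiplying out $\theta_j(g^i+g^{\nu-a-1-i})$ and discarding integers gives
$$\theta_jp\equiv\sum_ib_i\,\tau_a(i-j)+O(X^{-1/4})\pmod1,$$
where
$$\tau_a(q)=\mathbf 1_{q\le0}\;g^{q-1}-\mathbf 1_{q\ge-a}\;g^{-q-a-1}.$$

\emph{Case 1: all $a_i\le2\log_g\nu$.} Discarding the terms with $|i-j|>h$ changes each phase by $O(\nu^{-18})$ and makes the factors of $\Phi_t$ independent. The mean of $e\bigl(\sum_{|q|\le h}b_{j+q}\tau_a(q)\bigr)$ is
$$e\Bigl(\frac{g-1}2\sum_{|q|\le h}\tau_a(q)\Bigr)\prod_{|q|\le h}\frac{\sin\pi g\tau_a(q)}{g\sin\pi\tau_a(q)},$$
where a factor with $\tau_a(q)=0$ is read as $1$. Since $\sum_{q\in\mathbb Z}\tau_a(q)=0$, the argument of the exponential is $O(\nu^{-18})$. Since $|\tau_a(q)|<1/g$, every factor in the product is positive.

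The factors with $q=0$ and $q=-a$ are each $\gg g^{-a}$. For all other $q$ we have $|\tau_a(q)|\le g^{-2}$, and $\sum_q|\tau_a(q)|\ll1$, so the remaining factors have product $\gg1$. Multiplying over the $k$ summands, each truncated cosine has mean at least $cg^{-2A}$, for a constant $c>0$. The class therefore contributes
$$\ll X^{k/2}g^{-A/2}\exp(-ctJg^{-2A})\ll X^{k/2}(tJ)^{-1/4}.$$
There are $O((\log\nu)^k)$ classes of this kind.

\emph{Case 2: $2\log_g\nu<\max a_i\le\nu/10$.} Let $p$ be a shortest summand. Condition on everything except its digits $b_j$ with $j\in\cJ$. Up to a phase error $O(\nu^{-2})$, factor $j$ contains $b_j$ with coefficient $1/g$ and contains no $b_{j'}$ with $j'>j$. So we may average over the $b_j$ in decreasing order of $j$, and each factor in turn averages to $1$. The mean of $\Phi_t$ is thus $O(1)$, and these classes together contribute $O(X^{k/2}/\nu)$.

\emph{Case 3: $\max a_i>\nu/10$.} Since $\Phi_t\le(3/2)^J=X^{o(1)}$, these classes contribute at most $X^{k/2-1/20+o(1)}$.
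\end{proof}

\begin{proof}[Proof of (b) and of the upper bound in (c)]
Let $\theta=\sum_{j\in\cJ}\epsilon_j\theta_j$, with integers $|\epsilon_j|\le2$ that are not all zero. Then $X\theta$ is an integer. The term with the smallest $j$ dominates, so $X^{-1/4}\le|\theta|\le1/4$. Expanding the product into exponentials gives two consequences.

First, the sum of $\Phi_t$ over the admissible $N\in[X/2,X)$ equals the number of such $N$, up to an error $X^{1/4+o(1)}$. Take $t=1/2$. By Lemma~\ref{riesz}, one of these $N$ has
$$r_k(N)\ll X^{k/2-1}\nu^{-1/4}(\log\nu)^{k+1}.$$
This proves (b).

Second, over $0\le N<X$ the mean of $\Phi_t$ is $1$ and the mean of $\Phi_t^2$ is $(1+t^2/2)^J$. Take $t=\nu^{-1/2}$. The variance then tends to $0$, so $\Phi_t(N)\ge1/2$ for all but $o(X)$ values of $N$. By Lemma~\ref{riesz} and Markov's inequality,
$$r_k(N)\le X^{k/2-1}\nu^{-1/8}(\log\nu)^{k+2}$$
for all but $o(X)$ values of $N<X$. Discarding also those $N<X/\log\nu$ completes the proof of (c).
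\end{proof}

\section{Future work}\label{future}

Theorem~\ref{main} determines the powers of $\log N$, but not the factors of smaller order.

\begin{openproblem}
What is the true size of the factors $(\log N)^{o(1)}$ in Theorem~\ref{main}? Are they bounded by powers of $\log\log N$?
\end{openproblem}

Lemmas~\ref{local} and~\ref{connect} both rely on having a third summand. So they do not decide the following question, which is left open in \cite{Z}.

\begin{openproblem}
What is the order of magnitude of the number of integers up to $X$ that are sums of two palindromes?
\end{openproblem}

\begin{thebibliography}{9}
\bibitem{B} W. D. Banks, Every natural number is the sum of forty-nine palindromes, \emph{Integers} \textbf{16} (2016), Paper A3.

\bibitem{BHS} W. D. Banks, D. N. Hart, and M. Sakata, Almost all palindromes are composite, \emph{Math. Res. Lett.} \textbf{11} (2004), 853--868.

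\bibitem{CLB} J. Cilleruelo, F. Luca, and L. Baxter, Every positive integer is a sum of three palindromes, \emph{Math. Comp.} \textbf{87} (2018), 3023--3055.

\bibitem{RSS} A. Rajasekaran, J. Shallit, and T. Smith, Sums of palindromes: an approach via automata, \emph{STACS 2018}, LIPIcs \textbf{96}, 54:1--54:12; arXiv:1706.10206.

\bibitem{Z} D. Zakharov, Most integers are not a sum of two palindromes, \emph{Math. Proc. Cambridge Philos. Soc.} (2024); arXiv:2402.10808.
\end{thebibliography}

\end{document}
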